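# The Rate Gap of Multi-User Millimeter Wave Hybrid Precoding at Every User Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-stage hybrid precoding steers one analog beam to each user and cancels the remaining interference digitally. For single-path channels, Alkhateeb, Leus, and Heath bounded its rate through the condition number of the steering matrix. Their bound degenerates once the number of users $U$ is large compared with $\sqrt N$, where $N$ is the number of antennas. This paper determines the true gap $K$ to the single-user rate for uniform linear arrays. For every angle distribution, we find the critical load $U/N$ below which $K$ converges and above which it grows at least linearly in $N$, and we give its leading term on both sides. For uniform spatial frequencies, $K$ has order $(U-1)/(N-U+\sqrt N)$ for all $2\le U\le N$. For uniform angles of departure, it has order $U\ln N/N+U^3/N^2$. In both models the asymptotics are exact in every regime. We also find the critical load for square planar arrays, and a sufficient number of feedback bits that does not grow with $U$.

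## I. Introduction

Millimeter wave base stations use large arrays but few radio frequency (RF) chains, so their precoders are split into analog and digital parts. The two-stage algorithm of [1] is a standard multi-user design of this type. A basic question is how many users it can serve before their rates fall well below the interference-free rate.

In [1, Theorem 1], the rate in single-path channels was bounded below using the Kantorovich inequality. It was deduced that the average gap to the single-user rate is at most a constant $K(N,U)$ independent of the signal-to-noise ratio (SNR), and that the loss vanishes as $N\to\infty$ with $U$ fixed. The size of the constant was left open. In [2], rate upper bounds were derived for a related design in Rician channels. In [3], pairwise orthogonality was studied for uniformly random line-of-sight users. In [4], minimum-eigenvalue estimates showed that zero-forcing collapses when users outnumber resolution bins by a power of $N$. These results do not determine the gap when $U$ grows with $N$.

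The steering matrix is a random Vandermonde matrix. Its limiting spectrum was obtained by the moment method in [5]–[7], which does not control the small eigenvalues that govern zero-forcing. In [8], the square case was treated. There, the mean log-determinant was computed, the least singular value was shown to be exponentially small in $\sqrt N$ using a Brownian bridge, and simulations suggested that the limiting spectrum has no atom at zero. In [9], logarithmic potentials were used to estimate condition numbers for deterministic, nearly equispaced nodes.

In this paper, we evaluate the best possible constant $K(N,U)$. The contributions are the following.

- Replacing the Kantorovich bound by a two-sided bound, and deducing a sharp load threshold for every angle distribution (Lemma 1 and Theorem 1).
- Determining $K$ over the whole range $2\le U\le N$, with exact leading terms, for uniform spatial frequencies and for uniform angles (Theorems 2 and 3).
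- Extending the threshold to square planar arrays, bounding the loss due to limited feedback, and proving the absence of the atom suggested in [8].

Sections II and III give the model and the problem. Section IV develops the main estimates. Sections V and VI treat infinite-resolution and finite codebooks, and Section VII concludes.

Our notation is as follows. Rates are in nats. $\mathbb T$ is the unit circle, $\sigma$ is its uniform probability measure, and $\|p\|^2=\int|p|^2d\sigma$. The mass of a positive measure $\tau$ is $|\tau|$. The letters $c,C$ denote positive absolute constants, and $C_\delta$ may depend on $\delta$. We write $x\asymp y$ for $cy\le x\le Cy$, $x\sim y$ for $x/y\to1$, and $x\ll y$ for $x/y\to0$.

## II. System Model

A base station (BS) with an $N$-element uniform linear array serves $U$ mobile stations, $2\le U\le N$, each with $N_{\rm MS}$ antennas. User $u$ has a single path with gain $\alpha_u\neq0$, where $\mathbb E|\alpha_u|^2=\bar\alpha$, and with BS response vector

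$$\mathbf a(z_u)=N^{-1/2}[1,z_u,\dots,z_u^{N-1}]^{\rm T}.$$

For half-wavelength spacing and angle of departure (AoD) $\phi_u$, we have $z_u=e^{\mathrm j\pi\sin\phi_u}$. The $z_u$ are independent, with a common atomless law $\mu$ on $\mathbb T$. If $\mu=f\sigma$, let $F=\operatorname{ess\,sup}f$. If $\mu$ has no density, let $F=\infty$.

As in [1, Theorem 1], steering angles are continuous and effective channels are known. The RF precoder is then $\mathbf A=[\mathbf a(z_1),\dots,\mathbf a(z_U)]$, and the digital precoder is zero-forcing with equal power per user. By [1, Section V-A], the achieved rate and the single-user rate are

$$R_u=\ln(1+\rho_u\eta_u),\qquad \mathring R_u=\ln(1+\rho_u), \tag{1}$$

where $\rho_u=\mathsf{SNR}\,NN_{\rm MS}|\alpha_u|^2/U$ and $\eta_u=1/[(\mathbf A^*\mathbf A)^{-1}]_{u,u}$.

## III. Problem Formulation

The difference $\mathring R_u-R_u$ increases to $-\ln\eta_u$ with the SNR. The best SNR-independent gap is therefore

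$$K=K(N,U)=\sup_{\mathsf{SNR}}\mathbb E[\mathring R_u-R_u]=\mathbb E[-\ln\eta_u]. \tag{2}$$

The bound of [1] is $\eta_u\ge G=4/(\chi+\chi^{-1}+2)$, where $\chi$ is the condition number of $\mathbf A^*\mathbf A$. Interlacing gives $G\le1-|\mathbf a(z_u)^*\mathbf a(z_v)|^2$ for every pair $u\ne v$. If $U\gg\sqrt N$, the birthday argument gives a pair at distance $o(1/N)$ with probability tending to one. Thus $G\to0$ in probability for every $\mu$, and a different approach is needed.

Put $n=U-1$ and $m=N-U$. Regard $z_1,\dots,z_n$ as interferers, and let $\nu=\sum_{i\le n}\delta_{z_i}$. Let $\eta(z)$ be the squared distance from $\mathbf a(z)$ to the span of their response vectors, and let $\ell=-\ln\eta$. Then $K=\int\mathbb E\ell\,d\mu$, and adding interferers increases $\ell$. In terms of polynomials,

$$\eta(z)=\max\Big\{\frac{|p(z)|^2}{N\|p\|^2}:\ p\neq0,\ \deg p<N,\ p(z_1)=\dots=p(z_n)=0\Big\}. \tag{3}$$

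We use three elementary facts. Since $\int\mathbf a\mathbf a^*d\sigma=\mathbf I/N$,

$$\int(1-\eta)\,d\sigma=n/N. \tag{4}$$

Truncating the logarithm at a level $b\geq0$ gives, for $\eta\le\eta'\le1$,

$$\ell\le-\ln\eta'+e^b(\eta'-\eta)+(\ell-b)_+. \tag{5}$$

Finally, Gram–Schmidt orthogonalization gives

$$\sum_{V=2}^UK(N,V)=-\mathbb E\ln\det\mathbf A^*\mathbf A. \tag{6}$$

## IV. Two-Sided Bounds on the Zero-Forcing Loss

We relax (3) by allowing fractional zeros, as in weighted potential theory [10]. For a measure $\tau$ on $\mathbb T$, let

$$L\tau(z)=\int\ln|z-\zeta|^2d\tau(\zeta).$$

Then $L\sigma=0$ on the closed disc, and on $\mathbb T$ the operator $L$ has Fourier multiplier $-1/|k|$ for $k\ne0$. If $\mathcal D$ is the operator with multiplier $|k|$, then $L\big((\mathcal Dw)\sigma\big)=-w+\text{const}$ on $\mathbb T$.

For $z\in\mathbb T$ and $0<r<1$, the identity $|rz-\zeta|^2=r|z-\zeta|^2+(1-r)^2$ gives

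$$L\tau(rz)-L\tau(z)=\int k_r(z,\cdot)\,d\tau-|\tau|\ln\frac1r,\qquad k_r(z,\zeta)=\ln\Big(1+\frac{(1-r)^2}{r|z-\zeta|^2}\Big). \tag{7}$$

Unless stated otherwise, $r=e^{-1/N}$. For $\tau\ge0$ with $|\tau|\le N$, (7) and the maximum principle give

$$L\tau(z)-1\le L\tau(rz)\le\max_{\mathbb T}L\tau. \tag{8}$$

For any positive measure $\nu$ with $|\nu|\le M$, define the relaxed loss

$$W(\nu,M;z)=\inf\Big\{\max_{\mathbb T}L\tau-L\tau(z):\ \tau\ge\nu,\ |\tau|\le M\Big\}. \tag{9}$$

One may require $|\tau|=M$, by adding a multiple of $\sigma$. The function $W$ increases with $\nu$, decreases with $M$, and is subadditive and positively homogeneous in $(\nu,M)$.

**Lemma 1.** *For every configuration of interferers and every integer $0\le k\le m/2$,*

$$W(\nu,N-1;z)\le\ell(z)\le W(\nu,N-1-2k;z)+2\ln\frac N{k+1}+C.$$

*Proof:* Let $p$ attain (3). Reflect its exterior zeros into the disc, and replace each interior zero by its Poisson measure. This gives $\tau_p\ge\nu$ with $|\tau_p|\le N-1$ and $\ln|p|^2=L\tau_p+\text{const}$ on $\mathbb T$. The lower bound follows from $\max_{\mathbb T}|p|^2\le N\|p\|^2$.

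For the upper bound we use a case of Ohsawa's extension theorem [11]. If $\varphi$ is subharmonic on $\mathbb C$ and $\varphi(0)>-\infty$, there is an entire function $q$ with

$$|q(0)|^2=e^{\varphi(0)},\qquad \int_{\mathbb C}|q|^2e^{-\varphi}(1+|s|^2)^{-2}d^2s\le C.$$

Let $\tau=\nu+\tau'$ with $\tau'\ge0$, $|\tau'|=m-2k$, and $L\tau(z)>-\infty$. Apply the theorem to $\varphi=L\tau'$ in the coordinate $s=(k+1)(\zeta-z)$. Since $e^{L\tau'(\zeta)}\le(1+|\zeta|)^{2(m-2k)}$, finiteness of the integral forces $q$ to be a polynomial of degree at most $m-2k$. Set

$$p(\zeta)=q(\zeta)\,g(\zeta)^2\prod_{i\le n}(\zeta-z_i),\qquad g(\zeta)=\frac1{k+1}\sum_{i=0}^k(\zeta/z)^i.$$

Then $p$ is admissible in (3), and $|p(z)|^2=e^{L\tau(z)}$. On the annulus $1\le|\zeta|\le1+1/N$, we have $|g|^4\le C(1+|s|^2)^{-2}$ and $L\tau\le\max_{\mathbb T}L\tau+2$. Circular means of $|p|^2$ increase with the radius, so

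$$\frac{2\pi}N\|p\|^2\le\int_{\rm annulus}|p|^2d^2\zeta\le\frac{C}{(k+1)^2}\exp\big(\max_{\mathbb T}L\tau\big).$$

Substitute in (3) and take the infimum over $\tau$. $\square$

The next lemma compares the random measure $\nu$ with its mean.

**Lemma 2.** *For every $\mu$, $\mathbb E\ell(z)\ge W(n\mu,N-1;z)$. If $\mu$ is supported on an arc of length $d\le2\pi$ and $n\le M\le N$, then*

$$\mathbb EW(\nu,M;z)\le W(n\mu,M;z)+C\sqrt n\ln(2+Nd).$$

*Proof:* For the first claim, use $\mathbb E\tau_p\ge n\mu$ as a competitor in (9), and note that $\mathbb E\max L\tau_p\ge\max L(\mathbb E\tau_p)$.

For the second, take a competitor $\tau\ge n\mu$ and put $\tilde\tau=\tau-n\mu+\nu$. Then $\mathbb EL\tilde\tau(z)=L\tau(z)$. By (8) and the power series of the logarithm,

$$\max_{\mathbb T}L\tilde\tau\le1+\max_{\mathbb T}L\tau+2\sum_{k\ge1}\frac{r^k}k\Big|\int\zeta^kd(\nu-n\mu)\Big|.$$

The last modulus has mean at most $\sqrt n\min(1,kd)$. Summing proves the claim. $\square$

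Finer control comes from using the spare zeros to suppress fluctuations. Fix $z$, and identify $\theta\in[-\pi,\pi]$ with $ze^{\mathrm j\theta}$. For a continuous function $Z$ on $\mathbb T$ and $s\ge0$, let

$$\Phi_s(Z)=\inf_{\tau\ge0,\ |\tau|=s,\ L\tau(z)>-\infty}\ \max_{\mathbb T}\{Z+L\tau-L\tau(z)\}.$$

This functional is subadditive and positively homogeneous in $(s,Z)$. It is $1$-Lipschitz in $Z$ for the supremum norm, and $Z(0)\le\Phi_s(Z)\le\max Z$.

Call $h\geq0$ *regular* if its average over each arc is at most $Ch(\zeta)$ for every $\zeta$ in that arc. Then $\int kh\,d\sigma\le Ch(\zeta)\int k\,d\sigma$ whenever $k\ge0$ is a decreasing function of the distance to $\zeta$.

**Lemma 3.** *Let $f\le h\le H$, where $h$ is regular and $H$ is a constant with $nH\le N$. Put $\lambda=nh(z)/N$, $X(\theta)=L(\nu-n\mu)(rze^{\mathrm j\theta})$, and $Y=X-X(0)$. Then*

$$\mathbb E|Y(\theta)-Y(\theta')|^4\le CnN\big(h(\theta)+h(\theta')\big)|\theta-\theta'|^2,\qquad \mathbb E\max_{|\theta|\le t}|Y|^4\le C\lambda(Nt)^2. \tag{10}$$

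*If $s,b>0$, $t\geq0$, and $|Z|\le|Y|\,\mathbb 1_{|\theta|\ge t}$, then*

$$\mathbb E(\Phi_s(Z)-2b)_+\le\frac{C\lambda N^2}{s^2b}\Big(1+\frac{ts}b\Big)^{-1/4}. \tag{11}$$

*There is a random variable $\Delta$ with $\mathbb E\Delta=0$ and $\mathbb E\Delta^2\le C\lambda$ such that, for $0\le s\le N-nH$,*

$$W(\nu,nH+s;z)\le\Phi_s(Y)+\Delta+1. \tag{12}$$

*If $\mu=\sigma$ and $H=1$, the left side of (12) is also at least $\Phi_s(Y)+\Delta-1$.*

*Proof:* The increment in (10) is a centered sum of $n$ independent copies of $\xi=\ln|rze^{\mathrm j\theta}-z_i|^2-\ln|rze^{\mathrm j\theta'}-z_i|^2$. With $t=|\theta-\theta'|$,

$$|\xi|\le2\ln\Big(1+\frac t{|rze^{\mathrm j\theta}-z_i|}\Big)+2\ln\Big(1+\frac t{|rze^{\mathrm j\theta'}-z_i|}\Big).$$

Regularity gives $\mathbb E\xi^2+\mathbb E\xi^4\le C(h(\theta)+h(\theta'))\min(t,Nt^2)$. The fourth moment of the centered sum is at most $16n\mathbb E\xi^4+3(n\mathbb E\xi^2)^2$. Since $nh\le N$, the first bound follows. The second follows by taking expectations in the Garsia–Rodemich–Rumsey inequality [12] on $I=[-t,t]$,

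$$\max_I|Y|^4\le C|I|^{1/2}\iint_{I\times I}\frac{|Y(\theta)-Y(\theta')|^4}{|\theta-\theta'|^{5/2}}\,d\theta\,d\theta',$$

and using $\int_Ih\,d\theta\le C|I|h(z)$.

For (11), let $\epsilon=b/s$ and $v(\zeta)=s\epsilon^{1/4}\operatorname{Re}(1+\epsilon-\zeta/z)^{3/4}$. This function is harmonic in the disc, and its radial derivative $\mathcal Dv$ on $\mathbb T$ is bounded in modulus by $s$. Hence $\tau=(s+\mathcal Dv)\sigma$ is positive, has mass $s$, and satisfies

$$L\tau-L\tau(z)=b-v\le b-cb(|\theta|/\epsilon)^{3/4}.$$

With $S_i=\max_{|\theta|\le2^i\epsilon}|Y|$, we obtain

$$(\Phi_s(Z)-2b)_+\le\sum_{i\ge0:\ 2^i\epsilon\ge t}(S_i-cb2^{3i/4})_+.$$

Now use $(S-x)_+\le S^4/x^3$ and (10).

For (12), let $\tau_0=\nu+n(H\sigma-\mu)\ge\nu$. It has mass $nH$, and $L\tau_0=L(\nu-n\mu)$ on the closed disc. By (8), $L\tau_0\le X+1$ on $\mathbb T$. The competitors $\tau_0+\tau$ with $|\tau|=s$ give (12), with

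$$\Delta=X(0)-L\tau_0(z)=\int k_r(z,\cdot)\,d(\nu-n\mu).$$

Since $\int k_r^2d\sigma\le C/N$, we have $\mathbb E\Delta^2\le C\lambda$. If $\mu=\sigma$ and $H=1$, every competitor has the form $\nu+\tau$. Then (8) gives $\max L(\nu+\tau)\ge X+L\tau-1$ pointwise, which is the reverse bound. $\square$

Combining (11) and (12), we get for $0<s\le N-nH$

$$\mathbb E\big(W(\nu,nH+s;z)-3b-1\big)_+\le\frac{C\lambda N^2}{s^2b}. \tag{13}$$

## V. Performance Analysis with Infinite-Resolution Codebooks

### A. Arbitrary Angle Distributions

The gap is described by two functions. The first is

$$J(\beta)=\int W(\beta\mu,1;z)\,d\mu(z),\qquad 0<\beta\le1.$$

The second comes from the following result of [5], [6]. Suppose $f$ is continuous and $U/N\to\beta>0$. Then the mean eigenvalue distribution of $\mathbf A^*\mathbf A$ converges weakly to a law determined by its moments. Its $k$th moment is $\sum_{i\le k}\gamma_{k,i}\beta^{i-1}\int f^id\sigma$, with coefficients $\gamma_{k,i}$ independent of $f$ and $\beta$.

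Write $\mathcal P_\beta$ for the limit when $f=1$. Comparing moments shows that the general limit is $\int\mathcal P_{\beta f(z)}d\mu(z)$; see also [7]. This extends to bounded densities by $L^1$ approximation and interlacing. Define

$$D(\beta)=-\beta\int\ln x\,d\mathcal P_\beta(x),\qquad\kappa(\beta)=D'(\beta).$$

The proof below shows that $D$ is finite and continuously differentiable on $[0,1)$.

**Theorem 1.** *Let $\mu$ be any atomless law, let $2\le U\le N$, and put $\overline K=(N-1)J\big(\frac{U-1}{N-1}\big)$.*

1. *We have $\overline K\le K\le\overline K+C\sqrt U\ln N$. Moreover, $J(\beta)=0$ if and only if $\beta F\le1$.*
2. *If $(U-1)F\le N-1$, then*
$$K\le\frac{C\,(U-1)F}{N-(U-1)F+\sqrt N}. \tag{14}$$
3. *Let $N\to\infty$ with $U/N\to\beta>0$. If $\beta F<1$, then $K\to\int\kappa(\beta f)\,d\mu<\infty$. If $\beta F>1$, then $K=(1+o(1))\overline K$ and $\liminf K/N>0$.*

*Proof:* The bounds in part 1 follow from Lemma 1 with $k=0$, Lemma 2, and homogeneity. If $\beta F\le1$, the competitor $\tau=\sigma$ gives $J(\beta)=0$. Suppose $\beta F>1$. Then the symmetric derivative of $\beta\mu$ with respect to $\sigma$ lies in $(1,\infty]$ on a set of positive $\mu$-measure. By (7), for every $0<r<1$,

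$$W(\beta\mu,1;z)\ge\beta\int k_r(z,\cdot)\,d\mu-\ln(1/r).$$

The kernels $k_r/\ln(1/r)$ form a symmetric decreasing approximate identity as $r\to1$. So $W>0$ on that set, and $J(\beta)>0$.

For part 2, put $s_0=N-1-nF$. Lemma 1 with $k=\lfloor s_0/4\rfloor$ gives

$$\ell(z)\le W(\nu,nF+s_0/2;z)+2\ln\frac N{s_0+1}+C.$$

Apply Lemma 3 with $h=H=F$. The mean of $W$ is at most $C\sqrt N$ by (10) and (12). If $s_0>0$, it is also at most $CN/s_0$, by (13) with $b=N/s_0$. This proves (14) when $nF\ge N/4$. If $nF\le(1-\delta)N$ and $N\ge2/\delta$, the same display and (13) give

$$\mathbb E(\ell(z)-b)_+\le C_\delta\frac{nF}{Nb}\qquad(b\ge C_\delta). \tag{15}$$

For $nF<N/4$, combine (15), (4), and (5) with $\eta'=1$ to get $K\le CnF/N$.

In part 3, the case $\beta F>1$ follows from part 1 and the monotonicity of $J$. Let $\beta F<1-\delta$ and $\mathbf G=\mathbf A^*\mathbf A$. Hadamard's inequality and (15) give

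$$0\le\frac1U\mathbb E\big[\ln\det(\mathbf G+\epsilon\mathbf I)-\ln\det\mathbf G\big]\le\mathbb E\ln(1+\epsilon/\eta_u)\le\epsilon e^b+C_\delta/b.$$

The left side therefore tends to zero with $\epsilon$, uniformly in large $N$. The eigenvalues have mean one, so $U^{-1}\mathbb E\ln\det(\mathbf G+\epsilon\mathbf I)$ converges to the corresponding spectral integral. Hence $\ln x$ is integrable for the limiting law, and (6) gives

$$\frac1N\sum_{V=2}^UK(N,V)\to\int D(\beta f)\,d\sigma. \tag{16}$$

For $U\le U'\le(1-\delta)N/F$, (4), (5), and (15) give

$$0\le K(N,U')-K(N,U)\le e^bF\,\frac{U'-U}N+\frac{C_\delta}b.$$

Thus $K$ is bounded and asymptotically equicontinuous as a function of $U/N$. By (16), every subsequential limit is the derivative of $\int D(\beta f)d\sigma$. Taking $f=1$ shows that $D$ is continuously differentiable, and the general formula follows. $\square$

The theorem shows that the decisive quantity is the largest local load $\beta F$, in analogy with Landau's density condition for interpolation [13]. Below the threshold, a number of users proportional to $N$ is served within a constant gap, although the bound of [1] diverges. The proof also confirms the observation made in [8].

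**Corollary 1.** *For $0<\beta\le1$, the law $\mathcal P_\beta$ has no atom at zero.*

*Proof:* For $\beta<1$, $\ln x$ is integrable. Deleting columns and interlacing then give $\mathcal P_1(\{0\})\le1-\beta$ for every $\beta<1$. $\square$

### B. Uniform Spatial Frequencies

We next take $\mu=\sigma$, the uniformly random line-of-sight model of [3]. Let $\mathcal B(\theta)=2\pi\mathcal B_0(\theta/2\pi)$ for $0\le\theta\le2\pi$, where $\mathcal B_0$ is a standard Brownian bridge. Let

$$c_0=-\int_{\mathbb R}\ln\Big(1-\frac{\sin^2\pi x}{\pi^2x^2}\Big)dx\approx2.55.$$

**Theorem 2.** *For $\mu=\sigma$ and all $2\le U\le N$,*

$$K\asymp\frac{U-1}{N-U+\sqrt N}.$$

*Moreover, as $N\to\infty$,*

$$K\sim\begin{cases}c_0(U-1)/N,&U\ll N,\\ \kappa(\beta),&U/N\to\beta\in(0,1),\\ 2N/(N-U),&\sqrt N\ll N-U\ll N,\\ \sqrt N\,\mathbb E\Phi_t(\mathcal B),&(N-U)/\sqrt N\to t\in[0,\infty).\end{cases}$$

*In particular, $K(N,N)\sim\sqrt{\pi^3N/2}$.*

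*Proof:* See Appendix A. $\square$

So (14) is sharp, and the error term in Theorem 1 is optimal up to its logarithm. Near full load the gap is about $2/(1-\beta)$. This is much larger than the zero-forcing loss $\ln\frac1{1-\beta}$ of i.i.d. Rayleigh channels.

### C. Uniform Angles of Departure

With uniform AoDs the density $f$ is unbounded at endfire, and the scaling changes.

**Theorem 3.** *Let the AoDs be uniform on $[0,2\pi]$ and the spacing be half a wavelength. For all $2\le U\le N$,*

$$K\asymp\frac{U\ln N}N+\frac{U^3}{N^2}.$$

*As $N\to\infty$, we have $K\sim\overline K$ if $\liminf U/N>0$, and*

$$K\sim\frac{2c_0}{\pi^2}\,\frac{(U-1)\ln N}N+\frac{\Gamma(1/4)^8}{6\pi^8}\,\frac{(U-1)^3}{N^2}\qquad\text{if }U\ll N. \tag{17}$$

*Proof:* See Appendix B. $\square$

The gap therefore vanishes if and only if $U=o(N^{2/3})$. The cubic term comes from users near endfire, who are more numerous than the resolution bins they occupy.

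### D. Planar Arrays

For a square planar array, $N=N_1^2$ and the response vector is the Kronecker product of two linear response vectors of length $N_1$. Now $\mu$ and $\sigma$ are measures on $\mathbb T^2$, and (1), (2), and (4) are unchanged.

**Proposition 1.** *Let $\mu$ have a density on $\mathbb T^2$ with essential supremum $F$, and let $U/N\to\beta>0$. If $\beta F<1$, then $\limsup K\le CF/(1-\beta F)$. If $\beta F>1$, then $K\to\infty$.*

*Proof:* See Appendix C. $\square$

## VI. Rate Loss with Limited Feedback

We return to linear arrays and let users report only a direction. Angle-based feedback is a known idea; see for example [14]. Each user has a codebook of $2^B$ equispaced points of $\mathbb T$, rotated by an independent uniform offset known to the BS. It reports the point $\hat z_u$ nearest to $z_u$. The BS runs both stages as if the $\hat z_u$ were exact, and the combiners remain matched.

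The law of $\hat z_u$ is $\mu$ convolved with a uniform error. Let $\hat K$ be the gap (2) for this law. Convolution does not increase $F$, so $\hat K$ obeys (14) when $nF\le N-1$. If $\mu=\sigma$, then $\hat K=K$.

**Corollary 2.** *Let $x=\mathsf{SNR}\,\bar\alpha N^3N_{\rm MS}4^{-B}$. The resulting rate $R_u^{\rm Q}$ satisfies*

$$\mathbb E[\mathring R_u-R_u^{\rm Q}]\le\hat K+\ln(1+x)+2\ln\big(1+\sqrt{x/U}\big).$$

*Proof:* Up to a phase factor, $\mathbf a(z_u)$ is within $\epsilon=N2^{-B}$ of $\mathbf a(\hat z_u)$. The precoding vectors have unit norm. So each interference amplitude is at most $\epsilon$, and the desired power gain $S$ satisfies $\sqrt{\hat\eta_u}\le\sqrt S+\epsilon$. Hence

$$R_u^{\rm Q}\ge\ln(1+\rho_uS)-\ln(1+n\rho_u\epsilon^2),\qquad1+\rho_u\hat\eta_u\le(1+\rho_uS)(1+\sqrt{\rho_u}\,\epsilon)^2.$$

Apply Jensen's inequality with $\mathbb E\rho_u\epsilon^2=x/U$. $\square$

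Thus $B\ge\frac12\log_2(\mathsf{SNR}\,\bar\alpha N^3N_{\rm MS})$ keeps the total gap bounded at every subcritical load. For random vector quantization, [1, Section VI-A] prescribes about $(U-1)\log_2(\mathsf{SNR}\,\bar\alpha NN_{\rm MS}/U)$ baseband bits. The saving is paid for by finer RF steering.

## VII. Conclusions

We determined the optimal SNR-independent rate gap of two-stage hybrid precoding with single-path channels and linear arrays. Every angle distribution has the critical load $1/F$, and for the two standard models the gap is known to leading order for all $U\le N$. At the critical load of a non-uniform law, we have only the bounds of Theorem 1. For planar arrays we found the threshold but not the exact gap. Multi-path channels, and the irregular geometries allowed in [1], are left for future work.

## Appendix A

*Proof of Theorem 2:* The proportional regime is part 3 of Theorem 1. We treat the other three regimes and then the uniform estimate.

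**Light load.** We state this step for a regular density $f$, for use in Appendix B. Let

$$\eta_\ast(z)=\min_{i\le n}\big(1-|\mathbf a(z)^*\mathbf a(z_i)|^2\big)\ge\eta(z),\qquad\ell_\ast=-\ln\eta_\ast,\qquad\lambda=nf(z)/N.$$

At angular distance $2\pi x/N$, the squared correlation tends to $\sin^2(\pi x)/(\pi x)^2$, whose integral is one. The corresponding one-interferer loss is at most $C\ln(1+x^{-2})$.

Suppose $f/f(z)\to1$ uniformly within distance $R/N$ of $z$, for each fixed $R$. Summing over interferers, with regularity controlling the tails, gives

$$\mathbb E\ell_\ast\le(c_0+o(1))\lambda. \tag{18}$$

Suppose also $\lambda\to0$. Restrict to the event that exactly one interferer lies within $R/N$, and then let $R\to\infty$. This gives

$$\mathbb E\ell_\ast\ge(c_0-o(1))\lambda,\qquad\mathbb E(1-\eta_\ast)\ge(1-o(1))\lambda. \tag{19}$$

Now take $\mu=\sigma$. By (4), $\mathbb E(1-\eta)=\lambda$, so $\mathbb E(\eta_\ast-\eta)=o(\lambda)$. Apply (5) with $\eta'=\eta_\ast$, use (15), and let $b\to\infty$. We obtain $K\sim c_0\lambda$.

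**Gaussian limits.** From now on $n/N\to1$. Lemmas 1 and 3 give

$$\mathbb E\Phi_m(Y)-1\le K\le\mathbb E\Phi_{m-2k}(Y)+2\ln\frac N{k+1}+C. \tag{20}$$

With $t=|\theta-\theta'|$, Parseval's identity gives

$$\mathbb E|Y(\theta)-Y(\theta')|^2=4n\sum_{i\ge1}r^{2i}\frac{1-\cos it}{i^2}=nt(2\pi-t)+O(\ln(2+Nt)).$$

The bound $\mathbb E\xi^4\le Ct$ from Lemma 3 gives Lyapunov's condition, and (10) gives tightness. Therefore $Y/\sqrt N$ converges in law to $\mathcal B$ in the uniform topology. Likewise, if $1/N\ll\epsilon\ll1$, then $Y(\epsilon x)/\sqrt{N\epsilon}$ converges in law, locally uniformly, to a two-sided Brownian motion with variance $2\pi|x|$.

**The window $m/\sqrt N\to t$.** For continuous $Z$, the map $t\mapsto\Phi_t(Z)$ is continuous at $t>0$ by homogeneity and the Lipschitz property. It is also continuous at $0$. Indeed, Poisson averaging at any radius $r'<1$ gives

$$\Phi_t(Z)\ge\max(P_{r'}*Z)+2t\ln\frac{1-r'}2.$$

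So (20) with $k=0$, and the uniform integrability from (10), give $K/\sqrt N\to\mathbb E\Phi_t(\mathcal B)$. For $t=0$, the limit is $2\pi\,\mathbb E\max\mathcal B_0=2\pi\int_0^\infty e^{-2x^2}dx=\sqrt{\pi^3/2}$.

**Heavy load: existence of the limit.** Let $\sqrt N\ll s\ll N$, $\epsilon=N/s^2$, and $g_N(a)=\frac sN\mathbb E\Phi_{as}(Y)$. We show that $g_N(1)$ has a limit $\Lambda$ that is the same for all such sequences.

Use the coordinate $x=(2/\epsilon)\tan(\theta/2)$, and put $\tilde Y=sY/N$. Homogeneity gives $g_N(1)=\mathbb E\Phi_{1/\epsilon}(\tilde Y)$. For a competitor $\tau$, the signed measure $\gamma=\tau-\sigma/\epsilon$ on $\mathbb R\cup\{\infty\}$ has total mass zero. In the new coordinate,

$$L\tau(x)-L\tau(0)=\int\ln(1-x/x')^2\,d\gamma(x'),\qquad\tau\ge0\iff\gamma\ge-\frac{dx'}{2\pi(1+\epsilon^2x'^2/4)}.$$

The potential does not depend on $\epsilon$, and the constraint relaxes as $\epsilon\downarrow0$. The maximum defining $\Phi$ may be replaced by a supremum over finite $x$, since $L\tau$ is everywhere the limit of its Poisson averages. Hence $\Phi_{1/\epsilon}(Z)$ decreases to a limit for each fixed continuous, compactly supported $Z(x)$.

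Let $\psi$ be a continuous cutoff with compact support, $0\le\psi\le1$, equal to one on $[-R,R]$. The functionals are $1$-Lipschitz, so the Brownian limit and (10) show that $\mathbb E\Phi_{1/\epsilon}(\psi\tilde Y)$ converges. Its limit $\Lambda_\psi$ does not depend on the sequence.

Fix a small $\delta>0$. Apply (11) with mass $\delta s$, $b=\delta N/s$, and $t=R\epsilon/2$:

$$\frac sN\mathbb E\Phi_{\delta s}\big(\pm(1-\psi)Y\big)\le2\delta+C\delta^{-3}R^{-1/4}.$$

Choose $R$ so that this is at most $3\delta$. Subadditivity then gives

$$g_N(1+\delta)-3\delta-o(1)\le\Lambda_\psi\le g_N(1-\delta)+3\delta+o(1).$$

The function $g_N$ is convex, and $0\le g_N(a)\le C/a$ by (11). It is therefore Lipschitz near $1$, uniformly in $N$. All limit points of $g_N(1)$ thus lie within $C\delta$ of $\Lambda_\psi$. As $\delta$ is arbitrary, $\Lambda$ exists.

Now use (20) with $k=\lfloor\delta m\rfloor$ and let $\delta\to0$. This gives $mK/N\to\Lambda$ whenever $\sqrt N\ll m\ll N$.

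**Heavy load: value of the limit.** For $U=N$, we have $\det\mathbf A^*\mathbf A=N^{-N}\prod_{u<v}|z_u-z_v|^2$. Its logarithm has mean $-N\ln N$, as observed in [8]. By (6),

$$\sum_{U=2}^NK(N,U)=N\ln N.$$

The terms with $\sqrt N\ln N\le m\le N/\ln N$ sum to $(\Lambda/2+o(1))N\ln N$. By (14), the others sum to $O(N\ln\ln N)$. Hence $\Lambda=2$.

**The uniform estimate.** The upper bound is (14). Since $\Lambda=2$, there is an absolute $C_1$ such that $K\ge N/m$ for $C_1\sqrt N\le m\le N/C_1$. Monotonicity in $U$ covers smaller $m$. The bound $K\ge\mathbb E(1-\eta)=n/N$ covers larger $m$ and bounded $N$. In particular, all the limits above are positive. $\square$

## Appendix B

*Proof of Theorem 3:* Here $\theta\in[-\pi,\pi]$ is measured from the endfire point $z=-1$. The density is

$$f(\theta)=\frac2{\sqrt{|\theta|(2\pi-|\theta|)}},\qquad f_0\le f\le f_0+C,\qquad f_0(\theta)=\sqrt{\frac2{\pi|\theta|}}.$$

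Both $f$ and $\min(f,y)$ are regular. An arc of length $t$ has $\mu$-measure at most $C\sqrt t$. The set $S_y=\{f>y\}$ is an arc, and $\mu(S_y)\sim4/(\pi^2y)$ as $y\to\infty$.

Since $F=\infty$ and $L\mu$ is bounded on $\mathbb T$, we have $0<J(\beta)\le J(1)<\infty$. Theorem 1 therefore handles $\liminf U/N>0$. Also, each $K(N,U)$ is positive and finite. It remains to prove (17), which then implies the uniform estimate.

Put $\beta=n/N\to0$, $T=N\beta^2$, and $E=\beta(\ln N+T)$. Denote the two constants in (17) by $c_1,c_2$. We must show $K=c_1\beta\ln N+c_2\beta T+o(E)$, and we may pass to subsequences.

**Step 1: $J(\beta)\sim c_2\beta^3$.** Following the idea of superposing Green functions [15], let

$$w(\theta)=\int_1^\infty(a^2s^{-4}-\theta^2)_+^{1/2}ds,\qquad a=\frac{2B_0^2\beta^2}{\pi^3},\qquad B_0=\mathrm B(\tfrac14,\tfrac12)=\frac{\Gamma(1/4)^2}{\sqrt{2\pi}}.$$

On the real line, the operator with the same multiplier satisfies

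$$\mathcal D(a^2-\theta^2)_+^{1/2}=1-\mathbb 1_{|\theta|>a}\frac{|\theta|}{\sqrt{\theta^2-a^2}}.$$

Replace $a$ by $as^{-2}$ and integrate over all $s>0$. The result is $(\pi/B_0)\sqrt{a/|\theta|}=\beta f_0$. The range $0<s<1$ contributes at most $1$, and exactly $1$ when $|\theta|<a$. Hence $\mathcal Dw\ge\beta f_0-1$, with equality on $|\theta|<a$. Passing to the circle by periodization adds a term in $[-Ca^2,0]$.

It follows that $(1+C\beta+\mathcal Dw)\sigma\ge\beta\mu$. This competitor gives $W(\beta\mu,1+C\beta;\cdot)\le w$.

Conversely, let $\tau\ge\beta\mu$ have mass one. The signed measure $\tau-(1+\mathcal Dw)\sigma$ has mass zero and is nonnegative on $|\theta|<a$. So $\max L\tau-L\tau-w$ extends to a lower semicontinuous function on the Riemann sphere that is superharmonic off the arc $|\theta|\ge a$. It is nonnegative on that arc, and hence everywhere by the minimum principle. Thus $W(\beta\mu,1;\cdot)\ge w$.

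Together, these bounds give

$$(1+C\beta)J\Big(\frac\beta{1+C\beta}\Big)\le\int w\,d\mu\le J(\beta),\qquad\int w\,d\mu\sim\frac1{2\pi}\sqrt{\frac2\pi}\,\frac{B_0a^{3/2}}3=c_2\beta^3.$$

**Step 2: the lower bound.** Lemma 2 and Step 1 give $\mathbb E\ell\ge Nw$. This suffices if $T>\ln^2N$.

If $T\le\ln^2N$, let $\Omega=\{|\theta|\ge\max(1/N,\beta^2)\ln N\}$. This set is disjoint from the support of $w$, and (19) holds uniformly on it. Also $\int_\Omega f^2d\sigma\sim(2/\pi^2)\ln N$. Adding the contributions of the two sets proves the lower bound. In this case (19) also gives

$$\int\mathbb E(1-\eta_\ast)\,d\mu\ge(2/\pi^2-o(1))\beta\ln N. \tag{21}$$

**Step 3: bounded losses.** Let $q=\mathbb E(1-\eta)$. We claim that, uniformly in $n$ and $N$,

$$\int_{S_y}q\,d\sigma\le(1+o(1))\,\beta\mu(S_y)\qquad(y\to\infty). \tag{22}$$

Split $f$ into $f_1=\min(f,y)\mathbb 1_{f>\sqrt y}$, $f_2=f\mathbb 1_{f\le\sqrt y}$, and $f_3=(f-y)_+$, with masses $p_1,p_2,p_3$. Put $\gamma=-\ln(1-p_1)/p_1$, which tends to $1$.

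For each $i$, take an independent Poisson process $\Pi_i$ of intensity $\gamma y\sigma$. By thinning, it contains independent Poisson processes of intensities $\gamma f_1\sigma$ and $\sqrt yf_2\sigma$. The first is nonempty with probability $p_1$, and in that case we let $z_i$ be a uniformly chosen point of it. Otherwise we select $f_2$ or $f_3$ with odds $p_2:p_3$. If $f_2$ is selected and the second process is nonempty, $z_i$ is a uniformly chosen point of that process. In the remaining cases, $z_i$ is drawn afresh from the selected normalized density.

Then $z_i$ has law $\mu$, and $\mathbb P(z_i\notin\Pi_i)\le p_3+e^{-p_2\sqrt y}$. The law of $\bigcup_i\Pi_i$ is rotation invariant, so by (4) this set of interferers has $\mathbb E(1-\eta)\le\gamma y\beta$ at every point. Each further interferer increases $1-\eta$ by a nonnegative function of integral at most $1/N$. Therefore

$$\int_{S_y}q\,d\sigma\le\beta\big(\gamma y\sigma(S_y)+p_3+e^{-p_2\sqrt y}\big).$$

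Since $y\sigma(S_y)+p_3=\mu(S_y)$, this proves (22).

By (4) and (22), $\int_{|\theta|\le t}q\,d\sigma\le C\beta\sqrt t$ for all $t$. The function $q\ge0$ is a trigonometric polynomial of degree less than $N$. It is reproduced by the de la Vallée Poussin kernel, which is bounded by $CN/(1+N^2\theta^2)$. Hence $q\le C\beta\sqrt N$ on $S_{\sqrt N}$, and

$$\int q\,d\mu=\int_0^{\sqrt N}\!\!\int_{S_y}q\,d\sigma\,dy+\int q\,(f-\sqrt N)_+\,d\sigma\le(2/\pi^2+o(1))\beta\ln N.$$

If $T>\ln^2N$, this is $o(E)$. Otherwise we subtract (21). In both cases,

$$\int\mathbb E(\eta_\ast-\eta)\,d\mu=o(E). \tag{23}$$

Next, (18) holds uniformly for $|\theta|\ge(\ln N)/N$. Summing one-interferer losses also gives $\mathbb E\ell_\ast\le C\beta\sqrt N$ everywhere. Thus

$$\int\mathbb E\ell_\ast\,d\mu\le(c_1+o(1))\beta\ln N. \tag{24}$$

**Step 4: large losses.** We first show that

$$W(\delta_\zeta,M;z)\le2\ln_+\frac C{M|z-\zeta|}\qquad(M\ge1). \tag{25}$$

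Let $v(x)$ be $\ln x^2$ times a smooth cutoff that takes values in $[0,1]$, is supported in $[-1,1]$, and equals one near $0$. On the line, $\mathcal Dv=-2\pi\delta_0+O(1/(1+x^2))$. Let $v_t=v(\cdot/t)$, centered at $\zeta$, with $t=C/M\le1$. Then $\tau=(M-\mathcal Dv_t)\sigma\ge\delta_\zeta$ and $L\tau=v_t+\text{const}$, which gives (25). For $M<C$, take $\tau=\delta_\zeta$.

Fix a small $\delta>0$, and let $y=\delta/\beta$ and $M=(1-5\delta)N$. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ consists of the $n_1$ interferers in $S_y$. Then $n_1$ is binomial with mean $\bar n\asymp T/\delta$. Lemma 1 with $k=\lfloor\delta N/2\rfloor$, and subadditivity, give

$$\ell\le W(\nu_1,M;\cdot)+W(\nu_2,3\delta N;\cdot)+C_\delta.$$

Given $n_1$, the points of $\nu_2$ are i.i.d. with density at most $h=2\min(f,y)$. Apply (13) with $H=2y$ and $s=\delta N$, and use $\int h\,d\mu\le C\ln N$. For $b\ge C_\delta$,

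$$\int\mathbb E(\ell-b)_+\,d\mu\le\mathbb EV+\frac{C_\delta}b\beta\ln N,\qquad V=\int W(\nu_1,M;\cdot)\,d\mu. \tag{26}$$

Share $M$ equally among the points of $\nu_1$ and apply (25):

$$W(\nu_1,M;z)\le\sum_{z_i\in S_y}2\ln_+\frac{Cn_1}{N|z-z_i|},\qquad V\le Cn_1^{3/2}N^{-1/2}.$$

If $T$ stays bounded, this gives $\mathbb EV=O(\beta)=o(E)$.

Suppose $T\to\infty$. The event $n_1>(1+\delta)\bar n$ has probability $o(1)$, so by Cauchy–Schwarz it contributes $o(\beta T)$ to $\mathbb EV$. Off this event, $W(\nu_1,M;\cdot)$ vanishes outside $|\theta|\le C_\delta\beta^2$, a set of $\mu$-measure at most $C_\delta\beta$. Conditionally on such an $n_1$, Lemma 2 bounds its mean by

$$W((1+\delta)n\mu,M;\cdot)+C_\delta\sqrt T\ln T.$$

Step 1 now gives $\mathbb EV\le(1+C\delta)c_2\beta T+o(E)$.

Finally, insert (23), (24), and (26) in (5) with $\eta'=\eta_\ast$. Let $N\to\infty$, then $b\to\infty$, then $\delta\to0$. This proves the upper bound in (17). $\square$

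## Appendix C

*Proof of Proposition 1:* First take at most $(1-\delta)N$ independent uniform interferers, with $\delta$ fixed and $N$ large. Call a dyadic square $S\subset\mathbb T^2$ of side $2\pi t$ *good* if $\max_S\eta\ge\delta/2$. By (4), the whole torus is good.

Let $Z=N\int_S\eta\,d\sigma$, so that $\mathbb EZ\ge\delta Nt^2$. Let $Z_i$ be its value with interferer $i$ removed. By (4) and translation invariance, $0\le Z_i-Z\le1$ and $\mathbb E(Z_i-Z)\le t^2$. The Efron–Stein inequality [16] gives $\operatorname{Var}Z\le\sum_i\mathbb E(Z_i-Z)^2\le Nt^2$. Hence

$$\mathbb P(S\text{ is not good})\le4(\delta N_1t)^{-2}.$$

In each variable, $\eta$ is the squared modulus of a polynomial of degree less than $N_1$, by the Fejér–Riesz theorem. Apply (7) in each variable with $r=e^{-t}$. The double Poisson average of $\ell$ about any point exceeds its value there by at most $2N_1t$. For a center in $S$, the kernel is at least $ct^{-2}$ on $S$. Since $\ell\ge0$,

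$$\int_S\ell\,d\sigma\le C\sigma(S)\big(\min_S\ell+N_1t\big). \tag{27}$$

Subdivide down to the level $1/\delta\le N_1t<2/\delta$. The torus is covered by the good squares of this last level and the larger good squares that have a child which is not good. By (27),

$$\mathbb E\int\ell\,d\sigma\le\frac C\delta+C\sum_{t\text{ dyadic},\ N_1t\ge1/\delta}\frac{N_1t}{(\delta N_1t)^2}\le\frac C\delta.$$

Now let $\beta F<1$ and $\delta=(1-\beta F)/2$. Generate the interferers from a uniform sequence, accepting each point with probability $f/F$. Except with probability exponentially small in $N$, all $n$ lie among the first $\lfloor(1-\delta)N\rfloor$ points. On the exceptional event, (27) with $t=1$ and $\max\eta\ge1/N$ gives $\int\ell\,d\sigma\le CN_1$. Thus $K\le F\,\mathbb E\int\ell\,d\sigma\le CF/\delta+o(1)$.

If $\beta F>1$, choose a square $S$, a strictly larger concentric square $S'$, and $\gamma>0$ with $\beta\mu(S)>\sigma(S')+2\gamma$. Response vectors from $S$ lie uniformly within $o(1)$ of the span of the DFT vectors from $S'$. This span has dimension $(\sigma(S')+o(1))N$.

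With probability tending to one, the Gram matrix $\mathbf G_S$ of the users in $S$ therefore has at least $\gamma N$ eigenvalues whose sum is $o(N)$. Its trace is at most $N$, so $-N^{-1}\ln\det\mathbf G_S\to\infty$ in probability. Monotonicity and Hadamard's inequality give $\sum_u(-\ln\eta_u)\ge-\ln\det\mathbf G_S$. Hence $K\to\infty$. $\square$
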